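\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}

\title{Global Attractivity in Ladas' Y2K Equation: \\
{\large A Short Proof by an Explicit Lyapunov Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<q<p$. A theorem of Merino, proved with a computer algebra system,
says that every positive solution of
$$
x_{n+1} = \frac{p+q\,x_n}{1+x_{n-1}}
$$
tends to the positive equilibrium. We give a short proof by hand. Adding one
term to the Lyness invariant used by Merino produces a Lyapunov function, and
the theorem reduces to one identity and the sign of one discriminant.
\medskip

The same identity handles the case $q\geq p$, due to Koci\'c and Ladas, so it
yields a self-contained proof of the whole of Ladas' Y2K conjecture.
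\end{abstract}

\section{Introduction and Statement of Main Theorem}

For positive parameters $p$ and $q$, consider the difference equation
\begin{equation*}
\tag{E}
x_{n+1} = \frac{p+q\, x_n}{1+x_{n-1}}, \quad n=0,1,2,\ldots,
\quad x_{-1}>0,\ x_0>0 .
\end{equation*}
Its only positive equilibrium is
$\overline{x} = \frac{1}{2}\bigl( q-1 + \sqrt{(q-1)^2 + 4p}\,\bigr)$.
G. Ladas conjectured that $\overline{x}$ attracts every solution, whatever the
values of $p$ and $q$ (see \cite{KuL01}); this became known as the Y2K
conjecture. The case $q\geq p$ was settled by V. Koci\'c and G. Ladas in 1993
\cite[Theorem 3.4.3(e)]{KoL93}. Parts of the range $q<p$ were covered by
Koci\'c, Ladas and Rodrigues \cite{KLR}, Ou, Tang and Luo \cite{OTL00},
El-Morshedy \cite{EM03}, Nussbaum \cite{N07}, and Jim\'enez L\'opez \cite{J}.
In 2008, O. Merino \cite{M} treated that entire range. The purpose of this note
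is to give a simpler proof of his result.
\bigskip

\noindent {\bf Main Theorem }(Merino)
{\it Suppose that $0<q<p$. Then $\lim_{n\to\infty}x_n=\overline{x}$ for every
solution $\{x_n\}$ of {\rm (E)}.}
\bigskip

Our starting point is the same as Merino's. Lyness' equation
$z_{n+1}=(a+z_n)/z_{n-1}$ has the invariant function
$$
g(x,y)=\frac{(1+x)(1+y)(a+x+y)}{x\,y},
$$
due to Lyness for $a=1$ and to Ladas in general (see \cite{M}, and see
\cite{K00} for the use of invariants as Lyapunov functions). Merino rescales
(E) by the factor $q$, following a suggestion of Kulenovi\'c, and takes
$a=v^2-v$ with $v=\overline{x}/q$, so that the two equations share the
equilibrium $v$. The function $g$ can increase along a solution of the rescaled
equation. However, he shows that it decreases after one step on two of the
quadrants centered at $(v,v)$, and after two steps on the other two. The second
assertion is the positivity of a polynomial with nearly 400 terms, checked by
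computer in several subcases. Compactness and local asymptotic stability then
give convergence. Basu and Merino \cite{BM} carried this method over to other
rational equations, and Hogan and Zeilberger \cite{HZ} gave an algorithmic
approach to global stability. Both works also rely on machine computation.

The new observation is that a single correction term gives a function which
decreases at \emph{every} step away from the equilibrium, namely
\begin{equation}
\label{eq: correction}
q\,\overline{x}\,\left[\, g\Bigl(\frac{x}{q},\frac{y}{q}\Bigr)-g(v,v)\right]
\;+\;\frac{q\,(y-\overline{x})^2}{x\,y}.
\end{equation}
Expanding (\ref{eq: correction}) about the equilibrium gives the function $V$
in (\ref{eq: V}) below. We take (\ref{eq: V}) as the definition, so the proof
uses neither (\ref{eq: correction}) nor any property of $g$. It also needs no
division into cases, no compactness argument, and no local stability theorem.

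Section \ref{section: proofs} contains two lemmas and the proof of the Main
Theorem. Section \ref{section: appendix} is a supplement, not needed for the
Main Theorem, which recovers the case $q\geq p$.

\section{Proofs}
\label{section: proofs}

Write $u=\overline{x}$, so that $u>0$ and
\begin{equation}
\label{eq: equilibrium}
u\,(1+u)=p+q\,u .
\end{equation}
Capital letters $X=x-u$, $Y=y-u$, $Z=z-u$ denote deviations from the
equilibrium. Introduce the quadratic form
$$
Q(s,t):=u\,s^2-(u+q)\,s\,t+(1+u)\,t^2 ,
$$
and for $x,y>0$ set
\begin{equation}
\label{eq: V}
W(x,y):=\frac{u\,X^2}{x}+\frac{q\,Q(X,Y)}{x\,y},
\qquad
V(x,y):=W(x,y)+\frac{u\,Y^2}{y}.
\end{equation}
The hypothesis $q<p$ enters only through the first lemma.

\begin{lemma}
\label{lemma: positive}
If $0<q<p$, then $W$ and $V$ are nonnegative.
\end{lemma}
\begin{proof}
By (\ref{eq: equilibrium}), $(u-q)(1+u)=p-q>0$, so $q<u$. Hence
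$(u+q)^2<4u(1+u)$, and $Q$ is positive definite.
\end{proof}

\begin{lemma}
\label{lemma: identity}
If $p,q,x,y>0$ and $z=(p+q\,y)/(1+x)$, then
\begin{equation}
\label{eq: identity}
V(x,y)-V(y,z)=\frac{(z-u)^2}{z}+\frac{W(x,y)}{1+x}.
\end{equation}
\end{lemma}
\begin{proof}
Subtract (\ref{eq: equilibrium}) from $z(1+x)=p+qy$. The result can be written
in either of the forms
\begin{equation}
\label{eq: two forms}
(1+x)\,Z=q\,Y-u\,X, \qquad z\,X=q\,Y-(1+u)\,Z .
\end{equation}
Let $N:=q\,Y^2-(q+y)\,XZ$. Use the first form to eliminate $Z$ from $N$, and
the second to eliminate $X$:
\begin{align*}
(1+x)\,N &= u\,y\,X^2+q\,\bigl[\,u\,X^2-(q+y)\,XY+(1+x)\,Y^2\,\bigr],\\
z\,N &= (1+u)\,y\,Z^2+q\,\bigl[\,z\,Y^2-(q+y)\,YZ+(1+u)\,Z^2\,\bigr].
\end{align*}
Inside the brackets put $x=u+X$, $y=u+Y$, $z=u+Z$. The cubic terms cancel
($\pm XY^2$ in the first bracket, $\pm Y^2Z$ in the second), leaving $Q(X,Y)$
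and $Q(Y,Z)$ respectively. Dividing the two lines by $(1+x)\,y$ and by $y\,z$,
we obtain
$$
\frac{x}{1+x}\,W(x,y)\;=\;\frac{N}{y}\;=\;
\frac{(1+u)\,Z^2}{z}+\frac{q\,Q(Y,Z)}{y\,z}.
$$
After adding $uY^2/y$ to both ends, this reads
$$
V(x,y)-\frac{W(x,y)}{1+x}\;=\;V(y,z)+\frac{Z^2}{z},
$$
which is (\ref{eq: identity}).
\end{proof}

\noindent {\bf Proof of the Main Theorem.}
Let $\{x_n\}$ be a solution of (E). All its terms are positive, so Lemmas
\ref{lemma: positive} and \ref{lemma: identity} give
$$
\frac{(x_{n+1}-u)^2}{x_{n+1}}\;\leq\; V(x_{n-1},x_n)-V(x_n,x_{n+1}),
\qquad n\geq 0 .
$$
The right-hand sides telescope, and $V\geq0$. Since also
$|t-u|\geq\sqrt{t}\,|\sqrt{t}-\sqrt{u}\,|$ for $t>0$, we get
\begin{equation}
\label{eq: sum}
\sum_{n=1}^{\infty}\bigl(\sqrt{x_n}-\sqrt{u}\,\bigr)^2
\;\leq\;\sum_{n=1}^{\infty}\frac{(x_n-u)^2}{x_n}
\;\leq\; V(x_{-1},x_0)\;<\;\infty .
\end{equation}
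Therefore $x_n\to u$.
\hfill $\Box$
\bigskip

\noindent {\bf Remark.}
Since $V$ is continuous and $V(u,u)=0$, inequality (\ref{eq: sum}) also shows
that the equilibrium is stable, and hence globally asymptotically stable.

\section{Appendix: The Case $q\geq p$}
\label{section: appendix}

Here we deduce from Lemma \ref{lemma: identity} the theorem of Koci\'c and
Ladas \cite{KoL93} that every solution of (E) tends to $u$ when $0<p\leq q$.
The form $Q$ may now be indefinite, and we compensate by adding one more term
to $V$.

Put $k=q-u$. By (\ref{eq: equilibrium}), $k(1+u)=q-p$ and $u(1-k)=p$, so
$0\leq k<1$. Hence
\begin{align*}
Q(X,Y)&=u\,(Y-X)^2+k\,Y(Y-X)+(1-k)\,Y^2\\
&\geq k\,u\,(Y-X)^2+k\,Y(Y-X)
\;=\;k\,(y-x)\bigl[(1+u)\,y-u\,(1+x)\bigr].
\end{align*}
Let $\Phi(t):=(1+u)\log\frac{t}{1+t}+\frac{u}{t}$ for $t>0$. The function
$\log\frac{t}{1+t}$ is concave with derivative $\frac{1}{t(1+t)}$, so
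$$
\frac{W(x,y)}{1+x}\geq\frac{q\,Q(X,Y)}{x\,y\,(1+x)}
\geq q\,k\left[\frac{(1+u)(y-x)}{x\,(1+x)}+\frac{u}{y}-\frac{u}{x}\right]
\geq q\,k\,\bigl[\Phi(y)-\Phi(x)\bigr].
$$
By Lemma \ref{lemma: identity}, along any solution the numbers
$U_n:=V(x_{n-1},x_n)+q\,k\,\Phi(x_{n-1})$ satisfy
$$
\frac{(x_{n+1}-u)^2}{x_{n+1}}\;\leq\; U_n-U_{n+1},\qquad n\geq0 .
$$
It remains to bound $U_n$ from below. For $n\geq0$ we have
$x_{n+1}\leq p+q\,x_n$, and so
$$
x_{n+2}\leq\frac{p+p\,q+q^2x_n}{1+x_n}\leq M:=p+p\,q+q^2 .
$$
Thus $p/(1+M)\leq x_n\leq M$ for $n\geq4$, and $\{U_n\}$ is bounded because $V$
and $\Phi$ are continuous. Consequently $\sum (x_n-u)^2/x_n<\infty$, and
$x_n\to u$ as in (\ref{eq: sum}).
\hfill $\Box$

\end{document}
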